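# A PENALTY FUNCTION FOR PERIODIC ORBITS OF OPTICAL HAMILTONIANS

Claude

*Autonomous unpublished manuscript*

**Abstract:** We give a short proof of Golé's theorem that an optical Hamiltonian on $T^*\mathbb T^n$ with bounded Hessian has at least $n+1$ periodic orbits of each prime type, and at least $2^n$ when they are nondegenerate. The orbits are the critical points of one explicit coercive function of finitely many unconstrained points of phase space. No generating function, global inversion theorem, Legendre transform or loop space is needed.

## 1. Introduction

In [G94a], Golé found periodic orbits of optical Hamiltonians by a version of the method of broken geodesics. A broken geodesic is specified by its corners, so one must solve a two-point boundary value problem, uniquely and for all endpoints, before the action can be written down. Much of his proof goes into building the resulting generating functions and recovering their growth at infinity.

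Here we specify each short orbit segment by its initial point $(q_k,p_k)$, and we do not ask the segments to meet. If $S_k$ is the action of the $k$th segment and $u_k$ is the gap in position between its end and the start of the next one, we set

$$\Phi=\sum_k\Big(S_k+p_{k+1}\cdot u_k+\frac\lambda2|u_k|^2\Big).$$

For a large fixed $\lambda$, one differentiation shows that the critical points of $\Phi$ are exactly the orbits, and completing a square shows that $\Phi$ is coercive. This gives the main theorem of [G94a]:

**Theorem 5.2** *Let $H(q,p,t)=H_t(z)$ be twice differentiable on $T^*\mathbb T^n\times\mathbb R$, with $\|\nabla^2H_t\|\le K$ and $H_{pp}\ge cI$ for some positive constants $K,c$. For every prime pair $m,d$, the time 1 map of $H$ has at least $n+1$ distinct periodic orbits of type $m,d$. If all orbits of this type are nondegenerate, there are at least $2^n$.*

(The terms are defined in Section 2. No periodicity in $t$ is assumed.)

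Results of this kind go back to [CZ83] and [BK87]. Golé's proof uses a global inversion theorem to obtain twist maps, transfers convexity to their generating functions, and deduces coercivity from the estimate of [MMS89] and [KM89]. These three steps disappear here. We keep the infinitesimal twist estimate and the final count on a homotopy torus, which uses the mean position as in [BK87] and [G94a].

One can also work with the Lagrangian action on $H^1$ loops ([Be86], [MW89]). That route needs the Legendre transform and a Palais–Smale argument. Since the functional is in general not $C^2$, the Morse count needs further work, such as a smooth pseudo-gradient [AS09] or a reduction to broken extremals [Ma11].

The form of $\Phi$ is borrowed from constrained optimization. It is an augmented Lagrangian ([He69], [Po69]) whose multiplier is a function of the unknowns, as in Fletcher's exact penalty [Fl70]. For $\lambda=0$ it is Chaperon's indefinite discrete action [Ch84], written in phase space coordinates. For $\lambda>0$ it can be interpreted as the action obtained by inserting a shear and its inverse between consecutive segments, a device close to the factorization in [G94b]. The point of the present proof is that $\Phi$ can be used directly, as a function of initial conditions.

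Section 2 lists the three properties of short-time maps that we need. In Section 3 we study $\Phi$, and in Section 4 we count its critical points. Section 5 verifies the three properties and completes the proof for $H$ of class $C^2$. Section 6 is needed only if the second derivatives of $H$ are discontinuous.

## 2. Convex Steps of $\mathbb T^n\times\mathbb R^n$

We work in the covering space $\mathbb R^{2n}$ of $T^*\mathbb T^n$, with points $z=(q,p)$ and deck transformations $\tau_a(q,p)=(q+a,p)$, $a\in\mathbb Z^n$. Matrices carry the operator norm.

**Definition 2.1** A $C^1$ diffeomorphism $h=(Q,P)$ of $\mathbb R^{2n}$ commuting with the $\tau_a$ is a **convex step** if there are a $\tau_a$-invariant $C^1$ function $S(q,p)$ and constants $\gamma,C>0$ such that

(a) $dS=P\cdot dQ-p\cdot dq$;

(b) $\|\partial_qQ\|\le2$, and $v\cdot(\partial_pQ)v\ge\gamma|v|^2$ for all $v\in\mathbb R^n$;

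(c) $S\ge\gamma|p|^2-C$.

**Definition 2.2** Let $F$ be a diffeomorphism of $\mathbb R^{2n}$ commuting with the $\tau_a$, and let $m\in\mathbb Z^n$, $d\ge1$. An **$m,d$-point** is a solution of $F^d(z)=\tau_mz$. It is **nondegenerate** if $1$ is not an eigenvalue of $DF^d(z)$. The projection of its orbit to $T^*\mathbb T^n$ is a periodic orbit **of type $m,d$**. The pair $m,d$ is **prime** if $\gcd(m_1,\dots,m_n,d)=1$.

This includes the prime pairs of [G94a], in which some $m_i$ is coprime to $d$. A negative $d$ is handled by changing the signs of $m$ and $d$.

## 3. The Penalized Action

Let $F=h_{N-1}\circ\dots\circ h_0$ be a composition of convex steps, with functions $S_k$ and common constants $\gamma,C$. Extend the indices by $h_{k+N}=h_k$ and $S_{k+N}=S_k$. Fix a prime pair $m,d$, put $M=dN$ and $\lambda=3/\gamma$, and consider the affine space

$$Z=\{\mathbf z=(z_k)_{k\in\mathbb Z}\ :\ z_{k+M}=\tau_mz_k\}\cong\mathbb R^{2nM}.$$

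Write $z_k=(q_k,p_k)$ and $h_k(z_k)=(Q_k,P_k)$. The gaps

$$u_k=q_{k+1}-Q_k,\qquad w_k=p_{k+1}-P_k$$

are $M$-periodic in $k$. Define

$$\Phi(\mathbf z)=\sum_{k=0}^{M-1}\Big(S_k(z_k)+p_{k+1}\cdot u_k+\frac\lambda2|u_k|^2\Big).\tag{3.1}$$

**Proposition 3.1** *The functions $r_k=p_k+\lambda q_k$ and $Q_k$, $0\le k<M$, are local coordinates near every point of $Z$, and $\Phi$ is $C^2$ in these coordinates. The map $\mathbf z\mapsto z_0$ is a bijection from the critical points of $\Phi$ to the $m,d$-points of $F$. A critical point is nondegenerate if and only if the corresponding $m,d$-point is.*

*Proof.* A vector in the kernel of the derivative of $z_k\mapsto(r_k,Q_k)$ has the form $(\xi,-\lambda\xi)$, with $(\lambda\partial_pQ_k-\partial_qQ_k)\xi=0$. By (b),

$$\xi\cdot(\lambda\partial_pQ_k-\partial_qQ_k)\xi\ge|\xi|^2,\tag{3.2}$$

so $\xi=0$. Thus we have local $C^1$ coordinates. By (a),

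$$\begin{aligned}
d\Phi&=\sum_k\Big(P_k\cdot dQ_k-p_k\cdot dq_k+u_k\cdot dp_{k+1}+(p_{k+1}+\lambda u_k)\cdot(dq_{k+1}-dQ_k)\Big)\\
&=\sum_k\Big(u_k\cdot dr_{k+1}-(w_k+\lambda u_k)\cdot dQ_k\Big),
\end{aligned}\tag{3.3}$$

because the terms $p_k\cdot dq_k$ cancel cyclically. Since $dr_M=dr_0$, the partial derivatives of $\Phi$ are the $C^1$ functions $u_k$ and $-(w_k+\lambda u_k)$. Hence $\Phi$ is $C^2$ in these coordinates.

The partial derivatives all vanish exactly when $u_k=w_k=0$, that is, when $z_{k+1}=h_k(z_k)$ for all $k$. Such sequences in $Z$ correspond bijectively to the $m,d$-points $z_0$.

Likewise, the kernel of the Hessian is defined by $du_k=dw_k=0$. It consists of the $M$-periodic sequences with $\zeta_{k+1}=Dh_k(z_k)\zeta_k$, and these correspond bijectively to the fixed vectors $\zeta_0$ of $DF^d(z_0)$. ∎

To count orbits rather than points, let $G$ be the group of affine maps of $Z$ generated by the $\tau_a$, acting on all terms at once, and the shift $(\sigma\mathbf z)_k=z_{k+N}$. These maps commute and preserve $\Phi$, and $\sigma^d=\tau_m$. On critical sequences, $\sigma$ replaces $z_0$ by $F(z_0)$. So the $G$-orbits of critical points correspond bijectively to the periodic orbits of type $m,d$.

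**Lemma 3.2** *The quotient $X=Z/G$ is a smooth manifold, homotopy equivalent to $\mathbb T^n$, on which $\Phi$ is $C^2$.*

*Proof.* The mean position $\mu(\mathbf z)=\frac1M\sum_{k=0}^{M-1}q_k$ satisfies

$$\mu(\tau_a\sigma^j\mathbf z)=\mu(\mathbf z)+a+jm/d.$$

If $a+jm/d=0$, then $d$ divides $j$ because $m,d$ is prime, and so $\tau_a\sigma^j=\mathrm{Id}$. Thus $\mu$ identifies $G$ with the lattice $\Lambda=\mathbb Z^n+\mathbb Z\,m/d$, and the action of $G$ is free and properly discontinuous.

We use the coordinates of Proposition 3.1 as charts on $X$. The transition maps are smooth, since $G$ acts on these coordinates by permutations and translations.

Finally, the sequences $z_k=(x+km/M,\,0)$, $x\in\mathbb R^n$, form a $G$-invariant affine subspace $E$, which $\mu$ maps bijectively onto $\mathbb R^n$. Move each $\mathbf z$ along a straight line to the point of $E$ with the same mean. This homotopy commutes with $G$, so it retracts $X$ onto the torus $E/G\cong\mathbb R^n/\Lambda$. ∎

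## 4. Periodic Orbits and the Growth Condition

We use the following classical fact.

**Theorem 4.1** *Let $X$ be a finite-dimensional smooth manifold without boundary, homotopy equivalent to $\mathbb T^n$. A $C^1$ function on $X$ with compact sublevel sets has at least $n+1$ critical points. If it is $C^2$ near each critical point, with invertible Hessian at that point, it has at least $2^n$.*

These are the Lusternik–Schnirelmann bound (see [Sz88]) and the Morse inequalities (see [Cg93], Chapter I), for a space of category $n+1$ and total Betti number $2^n$. Compactness of the sublevel sets supplies the lower bound and the Palais–Smale condition required in those references.

**Theorem 4.2** *For every prime pair $m,d$, a composition of convex steps has at least $n+1$ periodic orbits of type $m,d$, and at least $2^n$ if they are all nondegenerate.*

*Proof.* By Section 3 and Theorem 4.1, it suffices to show that $\Phi$ has compact sublevel sets in $X$. Completing the square in (3.1) and using (c) gives

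$$\Phi\ge\Big(\gamma-\frac1{2\lambda}\Big)\sum_k|p_k|^2+\frac\lambda2\sum_k\Big|u_k+\frac{p_{k+1}}\lambda\Big|^2-MC,$$

where $\gamma-\frac1{2\lambda}=\frac56\gamma>0$. Hence all $p_k$ and $u_k$ are bounded on $\{\Phi\le b\}$. So is $Q_k-q_k$, which is continuous in $z_k$ and periodic in $q_k$. Therefore $q_{k+1}-q_k=u_k+(Q_k-q_k)$ is bounded as well.

The set $\{\Phi\le b,\ q_0\in[0,1]^n\}\subset Z$ is thus compact, and it projects onto the sublevel set in $X$. ∎

## 5. Periodic Orbits for Optical Hamiltonian Flows

**Assumption 5.1** The function $H(q,p,t)=H_t(z)$ is twice differentiable on $T^*\mathbb T^n\times\mathbb R$, and there are $K,c>0$ such that

(1) $\|\nabla^2H_t\|\le K$;

(2) $v\cdot H_{pp}v\ge c|v|^2$ for all $v\in\mathbb R^n$.

The equations of motion are $\dot q=H_p$, $\dot p=-H_q$. By (1) the vector field is $K$-Lipschitz in $z$, so solutions exist for all time. In this section we take $H$ to be $C^2$.

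**Theorem 5.2** *Under Assumption 5.1, for every prime pair $m,d$, the time 1 map of $H$ has at least $n+1$ distinct periodic orbits of type $m,d$, and at least $2^n$ if they are all nondegenerate.*

*Proof.* Cut $[0,1]$ into $N$ equal intervals. For large $N$, Proposition 5.4 below shows that the flow over each interval is a convex step. Apply Theorem 4.2. ∎

**Remark 5.3** In [G94a], hypothesis (2) is stated as positive definiteness together with two-sided bounds on $\|H_{pp}\|$, and is then used as a bound on the quadratic form. It must be read in the latter way. Indeed, $H=\frac12p_1^2+\sqrt{1+p_2^2}$ has positive definite $H_{pp}$ of operator norm $1$, but $|\dot q_2|<1$ excludes orbits of type $(0,1),1$. The upper bound on $H_{pp}$ follows from (1).

**Proposition 5.4** *Suppose that $\epsilon>0$ satisfies $\theta:=e^{K\epsilon}-1\le c/(2K)$. Then the flow from any time $t_0$ to time $t_0+\epsilon$ is a convex step.*

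*Proof.* Let $z(t)=(q(t),p(t))$, $t_0\le t\le t_0+\epsilon$, be the solution starting at $z=(q,p)$. Put $(Q,P)=z(t_0+\epsilon)$ and

$$S(z)=\int_{t_0}^{t_0+\epsilon}\big(p(t)\cdot H_p-H\big)\,dt,$$

with $H$ and its derivatives evaluated at $(z(t),t)$. The flow and $S$ are $C^1$ and have the required periodicity. The matrix $U(t)=\partial z(t)/\partial z$ solves

$$\dot U=J\,\nabla^2H_t\,U,\qquad U(t_0)=I,\qquad J=\begin{pmatrix}0&I\\-I&0\end{pmatrix}.$$

Gronwall's inequality and $c\le K$ give

$$\|U(t)-I\|\le\theta\le\tfrac12.\tag{5.1}$$

(a) Let $\delta$ denote a derivative with respect to the initial point. Then

$$\delta\big(p(t)\cdot H_p-H\big)=p(t)\cdot\delta H_p-H_q\cdot\delta q(t)=\frac d{dt}\big(p(t)\cdot\delta q(t)\big).$$

Integrating gives $dS=P\cdot dQ-p\cdot dq$.

(b) By (5.1), $\|\partial_qQ\|\le2$. The matrix $\partial_pQ$ is the upper right block of $\int J\,\nabla^2H_t\,U\,dt$. Replacing $U$ by $I$ turns this block into $\int H_{pp}\,dt$, with an error of norm at most $K\theta\epsilon\le c\epsilon/2$. Hence

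$$v\cdot(\partial_pQ)v\ge\frac{c\epsilon}2|v|^2.$$

(c) By (5.1), the map $z\mapsto z(t)-z$ is $\frac12$-Lipschitz. On $\{p=0\}$ it is periodic in $q$, hence bounded by a constant $B$, uniformly for $t\in[t_0,t_0+\epsilon]$. Therefore $|p(t)|\ge\frac12|p|-B$, and so $|p(t)|^2\ge\frac18|p|^2-B^2$. By (2) and Taylor's formula in the fibre,

$$p(t)\cdot H_p-H\ \ge\ \frac c2|p(t)|^2-H(q(t),0,t).$$

The last term is bounded, again by periodicity. Integrating gives $S\ge\frac{c\epsilon}{16}|p|^2-C$ for some $C>0$.

Thus Definition 2.1 holds with $\gamma=c\epsilon/16$. ∎

## 6. Hamiltonians with Discontinuous Second Derivatives

If $H$ is twice differentiable but not $C^2$, the same function $\Phi$ proves Theorem 5.2. Three points need justification.

*The flow.* Let $y(t)$ be the difference between the solutions starting at $z+\zeta$ and at $z$. Then $|y(t)|\le e^{K\epsilon}|\zeta|$ and

$$\dot y=J\,\nabla^2H_t(z(t))\,y+e(t).$$

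The coefficient is bounded and measurable, while $e(t)/|\zeta|$ is bounded and tends to $0$ for each $t$ as $\zeta\to0$. By dominated convergence and Gronwall's inequality, $z(t)$ is differentiable in $z$, and its derivative solves the variational equation in integral form. Dominated convergence also justifies differentiating $S$ under the integral. So Proposition 5.4 holds with "differentiable" in place of "$C^1$".

*The coordinates.* The map $z_k\mapsto(r_k,Q_k)$ is differentiable, with invertible derivative. It is also injective. Indeed, two points with the same image differ by some $(\xi,-\lambda\xi)$, and by (3.2) the function $\xi\cdot Q_k$ has derivative at most $-|\xi|^2$ along the segment joining them, which forces $\xi=0$. By invariance of domain the map is a homeomorphism onto an open set, and its inverse is then differentiable.

Now (3.3) shows that $\Phi$ is twice differentiable, and in particular $C^1$, in these coordinates. Sections 3 and 4 therefore give $n+1$ orbits as before, and the kernel of the Hessian is unchanged.

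*The Morse count.* Suppose that the critical points in $X$ are nondegenerate and finite in number. In a chart centred at one of them, write $\Phi=\Phi_2+R$, where $\Phi_2$ is the Taylor polynomial of order two. Then $R=o(|x|^2)$ and $dR=o(|x|)$. Take a smooth function $\chi$ equal to $0$ for $|x|\le1$ and to $1$ for $|x|\ge2$, and replace $\Phi$ in this chart by

$$\Phi_2+\chi(x/\rho)\,R.$$

On $|x|\le2\rho$, the differential of this function differs from $d\Phi_2$ by at most $\eta(\rho)|x|$, where $\eta(\rho)\to0$ as $\rho\to0$. Since $d\Phi_2$ is an invertible linear function of $x$, no critical point is created when $\rho$ is small.

Doing this at each critical point gives a $C^1$ function with compact sublevel sets and the same critical points, which is a nondegenerate quadratic near each of them. By Theorem 4.1 there are at least $2^n$. ∎
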